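\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\tu}{\tilde u}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\title{\bf A short proof of the blow-up rate for strongly perturbed
semilinear wave equations in the conformal regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the semilinear wave equation with conformal power $p$, perturbed by
terms of size $1+|u|^p\log^{-a}(2+u^2)$ and $|\nabla u|+|\partial_tu|$. Hamza
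proved that, for $a>2$, solutions blow up at the ODE rate at every
non-characteristic point. We give a short proof, valid for all $a>1$. It has
two steps. The flux through backward light cones controls the perturbation
linearly, and this gives a uniform space-time bound at once. An elementary
lifespan inequality then gives both the upper and the lower bound at each time.
\end{abstract}

\section{Introduction}

We are interested in the rate of blow-up for the problem
\begin{equation}\label{gen}
\left\{
\begin{array}{l}
\partial_t^2u=\Delta u+|u|^{p-1}u+f(u)+g(x,t,\nabla u,\partial_tu),\\[3pt]
(u,\partial_tu)(0)\in H^1_{loc,u}(\R^N)\times L^2_{loc,u}(\R^N),
\end{array}
\right.
\end{equation}
where $u$ is real-valued, $N\ge2$, and $p=1+\frac4{N-1}$ is the conformal
exponent. The subscript $loc,u$ means that the norms on balls of radius $1$ are
bounded uniformly in the center. The functions $f$ and $g$ are of class
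$\mathcal C^1$, and for some $M>0$ and $a>1$ they obey
\[
(H_f)\quad |f(v)|\le M\Big(1+\frac{|v|^p}{\log^a(2+v^2)}\Big),
\qquad
(H_g)\quad |g(x,t,v,z)|\le M(1+|v|+|z|).
\]

A blow-up solution lives on its maximal influence domain
$D_u=\{(x,t)\mid 0\le t<T(x)\}$, where $T$ is $1$-Lipschitz. The point $x_0$ is
called non-characteristic when, for some $\delta_0\in(0,1)$ and
$t_0\in[0,T(x_0))$,
\begin{equation}\label{nonchar}
\{(x,t)\mid t_0\le t<T(x_0)-\delta_0|x-x_0|\}\subset D_u .
\end{equation}

As in \cite{H}, the local Cauchy theory for \eqref{gen} is taken for granted.
We use the following two standard features of it.
\begin{itemize}
\item[(C1)] In its domain, $(u,\partial_tu)$ is continuous in time with values
in $H^1_{loc}\times L^2_{loc}$. The local energy and momentum identities,
obtained by multiplying the equation by $\partial_tu$ and $\nabla u$, hold in
the sense of distributions.
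\item[(C2)] Data in $H^1_{loc,u}\times L^2_{loc,u}$ at a time $t\ge0$ generate a
solution on a maximal strip $\R^N\times[t,T^*)$, whose norm in that space is
unbounded if $T^*<\infty$. If these data agree with $(u,\partial_tu)(t)$ on a
ball $B(x_0,\rho)$ with $\rho>T(x_0)-t>0$, then $T^*\le T(x_0)$, by finite speed
of propagation and the maximality of $D_u$.
\end{itemize}

\medskip

For $(f,g)\equiv(0,0)$, Merle and Zaag \cite{MZ03,MZ05a,MZ05b} showed that the
rate at a non-characteristic point is that of the ODE $u''=u^p$, for
subconformal and conformal powers. They used the Lyapunov functional of Antonini
and Merle \cite{AM}. Killip, Stovall and Vi\c san \cite{KSV} related this
functional to the dilation identity and treated the Klein--Gordon equation.
Hamza and Zaag \cite{HZa,HZb} allowed perturbations with
$|f(v)|\le M(1+|v|^q)$, $q<p$. Under $(H_f)$, Hamza and Saidi obtained the rate
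for subconformal powers \cite{HS1}, and for radial solutions at the conformal
power when $a>2$ \cite{HS2}. Hamza \cite{H} then removed the radial assumption,
still for $a>2$.

The difficulty at the conformal power is that the dissipation is carried by the
boundary of the light cone, while the perturbation acts in its interior. The
proof in \cite{H} starts from an exponential bound in similarity variables. It
improves this to a polynomial bound by means of a time-dependent weight and a
Pohozaev identity, and then builds a Lyapunov functional. It concludes with the
blow-up criterion, the covering argument and the critical interpolation of Merle
and Zaag. A similar scheme is used in the recent paper \cite{H26}, on the
nonlinearity $|u|^{p-1}u\log^b(2+u^2)$ with $b<0$. The proof below bypasses this
scheme.

\medskip

Put $\alpha=\frac2{p-1}=\frac{N-1}2$, so that $\alpha(p+1)=N+1$, and let $B$ be
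the unit ball of $\R^N$. The similarity variables with vertex $P=(\xi,\tau)$ are
\begin{equation}\label{scaling}
r=\tau-t,\qquad y=\frac{x-\xi}{r},\qquad s=-\log r,\qquad
w_P(y,s)=r^\alpha u(x,t).
\end{equation}
In these variables, $w=w_P$ solves
\begin{equation}\label{eqw}
\begin{split}
\partial_s^2w={}&\dv\big(\nabla w-(y\cdot\nabla w)y\big)-\alpha(\alpha+1)w
-N\partial_sw-2y\cdot\nabla\partial_sw\\
&+r^{\alpha+2}\big(G'(u)+g\big),
\end{split}
\end{equation}
where $F(v)=\int_0^vf$ and $G(v)=\frac{|v|^{p+1}}{p+1}+F(v)$. We measure the
size of $u$ by
\[
e=e(u)=1+(\partial_tu)^2+|\nabla u|^2+|u|^{p+1},\qquad
\cE_P(t)=\int_{B(\xi,\tau-t)}e(x,t)\dd x .
\]

From now on, $u$ is a blow-up solution of \eqref{gen} and $x_0$ satisfies
\eqref{nonchar}. We write $T=T(x_0)$, $P_0=(x_0,T)$, $w_{x_0}=w_{P_0}$ and
$\delta=\frac{1+\delta_0}2$. For $t_1\in[t_0,T)$, we set
\begin{equation}\label{defA}
R=T-t_1,\qquad A=1+R\int_{B(x_0,R/\delta)}e(x,t_1)\dd x .
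\end{equation}
The number $A$ is finite because $\delta>\delta_0$. By the Sobolev inequality,
it is bounded in terms of $N$, $\delta_0$, $R$ and
$\|(u,\partial_tu)(t_1)\|_{H^1\times L^2(B(x_0,R/\delta_0))}$.

Our first result replaces the polynomial estimate of \cite[Theorem 1.1]{H} by a
uniform one.

\begin{thm}[\bf Uniform space-time estimate]\label{t1}
Let $a>1$. There are $R_0\in(0,\frac12]$ and $C>0$, depending only on $N$, $M$,
$a$ and $\delta_0$, such that if $t_1\in[t_0,T)$ and $T-t_1\le R_0$, then
\begin{equation}\label{avg}
\int_{\max(t_1,\,2t-T)}^{t}\cE_{P_0}(\sigma)\dd\sigma\le CA
\qquad\text{for all }t\in[t_1,T).
\end{equation}
\end{thm}

The main result follows from it.

\begin{thm}[\bf Blow-up rate]\label{t2}
Let $a>1$. There are $\varepsilon_0=\varepsilon_0(N,M,a)>0$ and positive
constants $R_0$ and $C$, depending only on $N$, $M$, $a$ and $\delta_0$, with
the following property. Let $t_1\in[t_0,T)$ satisfy $T-t_1\le R_0$, and put
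$K=\exp(CA)$.

\noindent{\rm i)} For all $s\ge-\log(T-t_1)$,
\[
\varepsilon_0\le\|w_{x_0}(s)\|_{H^1(B)}+\|\partial_sw_{x_0}(s)\|_{L^2(B)}\le K .
\]
{\rm ii)} For all $t\in[t_1,T)$, with norms taken in $L^2(B(x_0,T-t))$,
\[
\varepsilon_0\le(T-t)^{\frac2{p-1}}\frac{\|u(t)\|}{(T-t)^{N/2}}
+(T-t)^{\frac2{p-1}+1}\,
\frac{\|\partial_tu(t)\|+\|\nabla u(t)\|}{(T-t)^{N/2}}\le K .
\]
\end{thm}

\begin{rem}
For $a>2$ this gives the main theorem of \cite{H}: in the notation of that
paper, take $\widehat S_2=-\log\min(R_0,T-t_0)$ and $t_1=t_2(x_0)$. To our
knowledge, the range $1<a\le2$ is new for non-radial solutions.
\end{rem}

\begin{rem}
Several ingredients have a history. The identity behind Lemma \ref{l1} is the
one used in \cite{MZ05a,H}. The idea of averaging the dissipation over vertices
is due to Merle and Zaag \cite{MZ05a,MZ05b}. It was strengthened in
\cite[Section 7]{KSV} so as to control all derivatives, and Step 1 of Lemma
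\ref{l2} is a variant of that estimate. The logarithm in $(H_f)$ is handled by
splitting according to the size of $u$, as in \cite{HS1,HS2}. Lemma \ref{l3} is
an a priori form of the classical lifespan bound, which is usually derived from
Strichartz estimates (see \cite[Section 2]{KSV}). The extension argument for the
lower bound follows \cite{MZ05b}.

What we add is twofold. First, the averaged estimate is linear in the supremum
of the fluxes, so the perturbation can be absorbed without any preliminary
growth bound. Second, the lifespan inequality, which we prove by an energy
argument, turns the time average into a pointwise bound after one integration.
\end{rem}

Section 2 contains the proof of Theorem \ref{t1}, and Section 3 that of Theorem
\ref{t2}. Constants $C,c>0$ depend only on $N$, $M$, $a$ and $\delta_0$, and may
change at each occurrence. We will use the elementary inequalities
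\begin{equation}\label{elem}
|G(v)|\le C(1+|v|^{p+1}),\qquad vG'(v)\ge\tfrac12|v|^{p+1}-C,\qquad
|g|\le C\sqrt e,
\end{equation}
and
\begin{equation}\label{young}
\ell^{-2}v^2\le|v|^{p+1}+\ell^{-N-1}\qquad(\ell>0).
\end{equation}
For the last one, distinguish $|v|\ge\ell^{-\alpha}$ from $|v|<\ell^{-\alpha}$.

Finally, $u$ is locally $H^1$ in space-time. By mollification and Fubini's
theorem, for every $\xi$ and almost every $\tau$, the trace of $u$ on
$\{t+|x-\xi|=\tau\}$ is locally $H^1$ away from the vertex, and the identities
in (C1) can be integrated over truncated cones with vertex $(\xi,\tau)$ as for
smooth solutions. We call such a vertex \emph{regular}. We only integrate by
parts on cones with a regular vertex.

\section{Proof of Theorem \ref{t1}}

We proceed in three subsections.
\begin{itemize}
\item We express the flux through a cone in terms of the data and of the
perturbation inside the cone.
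\item We bound the solution on each dyadic slice of a cone by the largest flux.
\item We combine the two and absorb the perturbation.
\end{itemize}

Assume $R\le\frac12$. Fix $T'\in(t_1,T)$ and let
\[
d(x,t)=T'-t-\delta|x-x_0|,\qquad
\Omega=\{(x,t)\mid t>t_1,\ d(x,t)>0\}.
\]
By \eqref{nonchar}, $\overline\Omega$ is a compact subset of $D_u$. Its base is
contained in $B(x_0,R/\delta)\times\{t_1\}$. For $P=(\xi,\tau)\in\Omega$, the
cone
\[
\cK_P=\{(x,t)\mid t_1<t<\tau-|x-\xi|\}
\]
lies in $\Omega$. No constant below depends on $T'$.

\subsection{The flux through a light cone}

For $P=(\xi,\tau)\in\Omega$, let
$Z_Pu=(\tau-t)\partial_tu-(x-\xi)\cdot\nabla u-\alpha u$, so that
$\partial_sw_P=r^\alpha Z_Pu$. With $s_1=-\log(\tau-t_1)$, we define the flux
\begin{equation}\label{flux}
\begin{split}
\Phi(P)&=\int_{s_1}^\infty\!\int_{\partial B}(\partial_sw_P)^2\dd\omega\dd s\\
&=\int_0^{\tau-t_1}\!\!\int_{\partial B}
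\Big(\partial_tu-\omega\cdot\nabla u-\frac{\alpha u}r\Big)^2
(\xi+r\omega,\tau-r)\,r^N\dd\omega\dd r .
\end{split}
\end{equation}

\begin{lem}\label{l1}
For almost every $P\in\Omega$,
\begin{equation}\label{fluxbd}
\Phi(P)\le CA+\iint_{\cK_P}|\Sigma_P|\dd x\dd t,
\end{equation}
where $\Sigma_P=(N+1)F(u)-\alpha uf(u)+g\,Z_Pu$.
\end{lem}

\begin{proof}
Let $P$ be regular, let $w=w_P$, and set
\[
E(s)=\int_B\Big(\frac{(\partial_sw)^2+|\nabla w|^2-(y\cdot\nabla w)^2
+\alpha(\alpha+1)w^2}2-r^{N+1}G(u)\Big)\dd y .
\]
Multiply \eqref{eqw} by $\partial_sw$ and integrate over $B$. The field
$\nabla w-(y\cdot\nabla w)y$ is tangent to $\partial B$, and
\begin{gather*}
(N\partial_sw+2y\cdot\nabla\partial_sw)\,\partial_sw
=\dv\big(y(\partial_sw)^2\big),\\
r^{\alpha+2}G'(u)\,\partial_sw=\partial_s\big(r^{N+1}G(u)\big)
+r^{N+1}\big((N+1)G(u)-\alpha uG'(u)\big).
\end{gather*}
Since $\alpha(p+1)=N+1$, the pure power cancels in the last term. Hence
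\[
E'(s)=-\int_{\partial B}(\partial_sw)^2\dd\omega+\int_Br^{N+1}\Sigma_P\dd y .
\]
By scaling, \eqref{elem}, and H\"older's inequality for $\int_Bw^2$,
\[
|E(s)|\le C\,r\cE_P(t)+C\big(r\cE_P(t)\big)^{\frac2{p+1}} .
\]
Thus $|E(s_1)|\le CA$. Moreover $\cE_P$ is bounded on $[t_1,\tau)$ because
$P\in D_u$, so $E(s)\to0$ as $s\to\infty$. Integrating $E'$ over $(s_1,\infty)$,
with $r^{N+1}\dd y\dd s=\dd x\dd t$, gives \eqref{fluxbd}.
\end{proof}

Since $|\Sigma_P|\le Ce$ on $\cK_P$ and $e\in L^1(\Omega)$, the lemma shows that
\[
\Lambda:=\esssup_{P\in\Omega}\Phi(P)<\infty .
\]

\subsection{Averaging over the vertex}

For $P=(\xi,\tau)\in\Omega$ and $0<\ell\le R$, consider the slice
\[
S(P,\ell)=\cK_P\cap\{\ell<\tau-t<2\ell\}.
\]

\begin{lem}\label{l2}
For all $P\in\Omega$ and $0<\ell\le R$,
\[
\iint_{S(P,\ell)}e\dd x\dd t\le C(\Lambda+A).
\]
\end{lem}

\begin{proof}
We may assume that $S=S(P,\ell)$ is not empty. Put $h=(1-\delta)\ell/4$. We
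measure distances with the norm $\max(|x|,|t|)$, for which $d$ is
$2$-Lipschitz. Let
\[
S_j=\{(x,t)\mid t>t_1,\ \dist((x,t),S)<jh\},\qquad j=1,2.
\]
On $S$ we have $d\ge d(P)+(\tau-t)-\delta|x-\xi|\ge(1-\delta)\ell=4h$.
Therefore $S_2\subset\Omega$. Also $|S_2|\le Ch^{N+1}$.

\smallskip
\emph{Step 1: the quadratic terms.} If $(x,t)\in S_1$, $0<r<h$ and
$\omega\in\partial B$, then the vertex $(x-r\omega,t+r)$ belongs to $S_2$, and
$(x,t)$ lies on the lateral boundary of its cone. We integrate \eqref{flux} over
all vertices in $S_2$ and translate the vertex for fixed $(r,\omega)$. As the
integrand is nonnegative, we get
\[
|S_2|\,\Lambda\ge\iint_{S_1}\bigg[\int_0^h\!\!\int_{\partial B}
\Big(\partial_tu(x,t)-\omega\cdot\nabla u(x,t)-\frac{\alpha u(x,t)}r\Big)^2
r^N\dd\omega\dd r\bigg]\dd x\dd t .
\]
The functions $1,\omega_1,\dots,\omega_N,\alpha/r$ are linearly independent in
$L^2((0,1)\times\partial B,\,r^N\dd r\dd\omega)$, so their Gram matrix is
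positive definite. Rescaling $r$ by $h$, we see that the bracket is at least
$c\,h^{N+1}\big((\partial_tu)^2+|\nabla u|^2+h^{-2}u^2\big)$. Hence
\begin{equation}\label{quad}
\iint_{S_1}\big((\partial_tu)^2+|\nabla u|^2+h^{-2}u^2\big)\dd x\dd t
\le C\Lambda .
\end{equation}

\emph{Step 2: the nonlinear term.} The function $\psi=(1-\dist(\cdot,S)/h)_+$
equals $1$ on $S$, vanishes on $\{t>t_1\}\setminus S_1$, and satisfies
$|\nabla_{x,t}\psi|\le C/h$. Testing \eqref{gen} against $\psi u$ on $\{t>t_1\}$
gives
\[
\iint_{S_1}\psi\,uG'(u)=\iint_{S_1}\big(\nabla u\cdot\nabla(\psi u)
-\partial_tu\,\partial_t(\psi u)-\psi ug\big)
-\int(\psi u\,\partial_tu)(x,t_1)\dd x .
\]
By \eqref{quad} and $(H_g)$, the first term on the right is at most
$C(\Lambda+1)$. The second is at most
\[
\int_{B(x_0,R/\delta)}\big(R(\partial_tu)^2+R^{-1}u^2\big)(x,t_1)\dd x\le CA,
\]
by \eqref{young} with $\ell=R$. Now \eqref{elem} gives
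$\iint_S|u|^{p+1}\le C(\Lambda+A)$. Together with \eqref{quad}, this proves the
lemma.
\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t1}}

Let $P\in\Omega$ and $0<\ell\le R$. We estimate $\Sigma_P$ on $S(P,\ell)$. Put
$k=\ell^{-1/(p+1)}>1$. By $(H_f)$, we have $|f(v)|\le Ck^p$ for $|v|\le k$, and
$|f(v)|\le C|\log\ell|^{-a}|v|^p$ for $|v|\ge k$. Hence
\[
|F(u)|+|uf(u)|\le C\ell^{-1}+C|\log\ell|^{-a}|u|^{p+1}.
\]
By \eqref{elem} and \eqref{young}, we also have on $S(P,\ell)$
\[
|g\,Z_Pu|\le C\sqrt e\,\big(\ell\sqrt e+|u|\big)
\le C\big(\ell e+\ell^{-1}u^2\big)\le C\ell\big(e+\ell^{-N-1}\big).
\]
Since $\ell\le C|\log\ell|^{-a}$, it follows that
$|\Sigma_P|\le C|\log\ell|^{-a}(e+\ell^{-N-1})$ on $S(P,\ell)$. Lemma \ref{l2}
and $|S(P,\ell)|\le C\ell^{N+1}$ then give
\[
\iint_{S(P,\ell)}|\Sigma_P|\dd x\dd t\le C|\log\ell|^{-a}(\Lambda+A).
\]
The slices $S(P,2^{-j}R)$, $j\ge1$, cover $\cK_P$ up to a null set. Because
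$a>1$,
\[
\sum_{j\ge1}|\log(2^{-j}R)|^{-a}\le\frac{|\log R|^{1-a}}{(a-1)\log2}.
\]
Taking the essential supremum over $P$ in \eqref{fluxbd}, we obtain
\[
\Lambda\le CA+C|\log R|^{1-a}(\Lambda+A).
\]
Choose $R_0\le\frac12$ so that $C|\log R_0|^{1-a}\le\frac12$. Since $\Lambda$ is
finite, we conclude that $\Lambda\le CA$ whenever $R\le R_0$.

Lemma \ref{l2} now gives $\iint_{S((x_0,\tau),\ell)}e\le CA$ for
$t_1<\tau<T'$ and $0<\ell\le R$. As $T'<T$ is arbitrary, we may let $\tau\to T$.
With $\ell=T-t$, Fatou's lemma yields \eqref{avg}. \qed

\section{Proof of Theorem \ref{t2}}

This section has two parts.
\begin{itemize}
\item We prove that $\cE_P$ needs a time of order $1/\cE_P$ to grow by a large
fixed factor.
\item We deduce both bounds of Theorem \ref{t2} from this fact and Theorem
\ref{t1}.
\end{itemize}

\subsection{A lifespan inequality in light cones}

\begin{lem}\label{l3}
There is $C_0=C_0(N,M,a)$ with the following property. Let $P=(\xi,\tau)$ and
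$t'\le t<\tau\le t'+1$. Let $u$ be any solution of the equation in \eqref{gen}
whose domain contains
$\{(x,\sigma)\mid t'\le\sigma\le t,\ |x-\xi|\le\tau-\sigma\}$. Then
\begin{equation}\label{life}
\frac1{\cE_P(t')}\le C_0\Big(\frac1{\cE_P(t)}+t-t'\Big).
\end{equation}
\end{lem}

\begin{proof}
Both sides are continuous as the height of the vertex increases to $\tau$, so we
may assume that $P$ is regular. Write $\cE=\cE_P$ and $B'=B(\xi,\tau-t')$. In
order to work on the fixed ball $B'$, we freeze $u$ when it reaches the boundary
of the cone:
\[
\tu(x,\sigma)=u\big(x,\min(\sigma,\tau-|x-\xi|)\big),\qquad
x\in B',\quad t'\le\sigma\le t .
\]
Inside the cone, $\tu=u$. Outside it, $\partial_t\tu=0$ and $\tu$ equals the
trace $\phi(x)=u(x,\tau-|x-\xi|)$. Thus $\tu(\sigma)\in H^1(B')$. The function
\[
Y(\sigma)=\int_{B'}e(\tu)(x,\sigma)\dd x
\]
is continuous, with $Y\ge\cE$ and $Y(t')=\cE(t')$. Let
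$Y^*(\sigma)=\max_{[t',\sigma]}Y$.

With $\omega=\frac{x-\xi}{|x-\xi|}$, the density of the usual energy flux
through the lateral boundary is
\[
\tfrac12(\partial_tu)^2+\tfrac12|\nabla u|^2-G(u)
-\partial_tu\,\omega\cdot\nabla u=\tfrac12|\nabla\phi|^2-G(\phi).
\]
This is exactly the energy density of the frozen part. The energy identity in
the truncated cone therefore reads
\[
\bigg[\int_{B'}\Big(\tfrac12(\partial_t\tu)^2+\tfrac12|\nabla\tu|^2-G(\tu)\Big)
\dd x\bigg]_{t'}^{\sigma}
=\int_{t'}^\sigma\!\int_{B(\xi,\tau-\theta)}g\,\partial_tu\dd x\dd\theta .
\]
Setting $v=\tu(\sigma)-\tu(t')$ and using \eqref{elem}, we deduce
\begin{equation}\label{en}
Y(\sigma)\le C\cE(t')+C\|v\|_{L^{p+1}(B')}^{p+1}
+C\int_{t'}^\sigma Y(\theta)\dd\theta .
\end{equation}
We have $\|\nabla v\|_{L^2}\le2Y^*(\sigma)^{1/2}$. Since
$v=\int_{t'}^\sigma\partial_t\tu$, we also have
$\|v\|_{L^2}\le(\sigma-t')Y^*(\sigma)^{1/2}$. The Gagliardo--Nirenberg
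inequality on $B'$, whose radius $\tau-t'$ exceeds $\sigma-t'$, gives
\[
\|v\|_{L^{p+1}}\le C\Big(\|\nabla v\|_{L^2}
+\frac{\|v\|_{L^2}}{\tau-t'}\Big)^{\frac N{N+1}}\|v\|_{L^2}^{\frac1{N+1}}
\le C(\sigma-t')^{\frac1{N+1}}\,Y^*(\sigma)^{\frac12}.
\]
Note that $\frac{p+1}{N+1}=\frac1\alpha$ and $\frac{p+1}2=1+\frac1\alpha$. The
resulting bound for $\|v\|_{L^{p+1}}^{p+1}$ is nondecreasing in $\sigma$. So
\eqref{en} and Gronwall's lemma, on an interval of length at most $1$, give
\begin{equation}\label{boot}
Y^*(\sigma)\le C_1\cE(t')
+C_1Y^*(\sigma)\big((\sigma-t')Y^*(\sigma)\big)^{1/\alpha},
\qquad t'\le\sigma\le t,
\end{equation}
for some $C_1=C_1(N,M,a)\ge1$.

If $Y^*(t)\le2C_1\cE(t')$, then $\cE(t)\le2C_1\cE(t')$. Otherwise
$Y^*(\sigma)=2C_1\cE(t')$ for some $\sigma\in(t',t)$, and \eqref{boot} at this
time gives $(t-t')\cE(t')\ge(2C_1)^{-\alpha-1}$. In both cases \eqref{life}
holds with $C_0=(2C_1)^{\alpha+1}$.
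\end{proof}

\subsection{Conclusion of the proof of Theorem \ref{t2}}

Fix $t\in[t_1,T)$ and put $r=T-t$. For $\rho>0$, let
\[
m(\rho)=\rho^{-\frac12}\|u(t)\|_{L^2(B(x_0,\rho))}
+\rho^{\frac12}\big(\|\partial_tu(t)\|_{L^2(B(x_0,\rho))}
+\|\nabla u(t)\|_{L^2(B(x_0,\rho))}\big).
\]
The quantity in ii) is $m(r)$. With $w=w_{x_0}$ and $s=-\log r$, we have
\[
m(r)=\|w\|_{L^2(B)}+\|\partial_sw+y\cdot\nabla w+\alpha w\|_{L^2(B)}
+\|\nabla w\|_{L^2(B)} .
\]
The quantities in i) and ii) are thus comparable, with constants depending only
on $N$, and it suffices to prove ii).

\medskip
\noindent\emph{The upper bound.} Write $\cE=\cE_{P_0}$ and let
$t'=\max(t_1,t-r)$. By \eqref{nonchar}, Lemma \ref{l3} applies at the vertex
$P_0$. For $\sigma\in[t',t]$, it gives
\[
\frac{\cE(t)}{1+(t-\sigma)\cE(t)}\le C_0\,\cE(\sigma).
\]
We integrate in $\sigma$ and use Theorem \ref{t1}:
\[
\log\big(1+(t-t')\cE(t)\big)\le C_0\int_{t'}^t\cE(\sigma)\dd\sigma\le CA .
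\]
If $t'=t-r$, this shows that $r\cE(t)\le\exp(CA)$. If $t'=t_1$, we use
\eqref{life} once more, together with $r\cE(t_1)\le A$:
\[
r\cE(t)\le C_0\,r\cE(t_1)\big(1+(t-t_1)\cE(t)\big)\le C_0A\exp(CA).
\]
By \eqref{young}, $m(r)^2\le C(1+r\cE(t))$. Since $A\ge1$, the upper bound
follows after enlarging $C$.

\medskip
\noindent\emph{The lower bound.} In this part, constants do not depend on
$\delta_0$. Let $\rho\in(r,r/\delta)$, so that $m(\rho)$ is finite. Extend
$u(t)$ from $B(x_0,\rho)$ to $\R^N$ by rescaling a fixed extension operator
$H^1(B)\to H^1(\R^N)$, and extend $\partial_tu(t)$ by zero. By scaling and the
embedding $H^1\subset L^{p+1}$, the extended data $(U_0,U_1)$ satisfy
\[
\rho\int_{\R^N}\big(U_1^2+|\nabla U_0|^2+|U_0|^{p+1}\big)\dd x
\le C\big(m(\rho)^2+m(\rho)^{p+1}\big).
\]
Let $U$ be the solution with these data at time $t$, and let $\cE^U_P$ be the
quantity $\cE_P$ computed with $U$. By (C2), $U$ blows up at a time
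$T^*\le T\le t+\frac12$.

Before time $T^*$, the sections of cones with vertex at height $t+1$ have radius
at least $\frac12$, and $U^2\le e(U)$. Hence there are times
$\sigma_n\in[t,T^*)$ and vertices $P_n=(\xi_n,t+1)$ such that
$\cE^U_{P_n}(\sigma_n)\to\infty$. Lemma \ref{l3}, applied to $U$, gives
\[
1\le C_0\,\cE^U_{P_n}(t)\Big(\frac1{\cE^U_{P_n}(\sigma_n)}+r\Big)
\le C\Big(1+\frac{m(\rho)^2+m(\rho)^{p+1}}{r}\Big)\big(o(1)+r\big).
\]
Letting $n\to\infty$ and then $\rho\downarrow r$, we obtain
\[
1\le C\big(r+m(r)^2+m(r)^{p+1}\big).
\]
After decreasing $R_0$ so that $CR_0\le\frac12$, this gives
$m(r)\ge\varepsilon_0(N,M,a)>0$. Theorem \ref{t2} is proved. \qed

\begin{thebibliography}{99}

\bibitem{AM} C.~Antonini and F.~Merle, Optimal bounds on positive blow-up
solutions for a semilinear wave equation, \emph{Int. Math. Res. Not.} 2001,
no.~21, 1141--1167.

\bibitem{H} M.~A.~Hamza, The blow-up rate for strongly perturbed semilinear wave
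equations in the conformal regime without a radial assumption, arXiv:1512.06884.

\bibitem{H26} M.~A.~Hamza, The blow-up rate for a log non-scaling invariant
semilinear wave equation in the conformal regime, arXiv:2604.05202.

\bibitem{HS1} M.~A.~Hamza and O.~Saidi, The blow-up rate for strongly perturbed
semilinear wave equations, arXiv:1311.7479.

\bibitem{HS2} M.~A.~Hamza and O.~Saidi, The blow-up rate for strongly perturbed
semilinear wave equations in the conformal case, arXiv:1410.6444.

\bibitem{HZa} M.~A.~Hamza and H.~Zaag, A Lyapunov functional and blow-up results
for a class of perturbed semilinear wave equations, \emph{Nonlinearity} 25
(2012), 2759--2773.

\bibitem{HZb} M.~A.~Hamza and H.~Zaag, A Lyapunov functional and blow-up results
for a class of perturbations for semilinear wave equations in the critical case,
\emph{J. Hyperbolic Differ. Equ.} 9 (2012), 195--221.

\bibitem{KSV} R.~Killip, B.~Stovall and M.~Vi\c san, Blowup behaviour for the
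nonlinear Klein--Gordon equation, \emph{Math. Ann.} 358 (2014), 289--350.

\bibitem{MZ03} F.~Merle and H.~Zaag, Determination of the blow-up rate for the
semilinear wave equation, \emph{Amer. J. Math.} 125 (2003), 1147--1164.

\bibitem{MZ05a} F.~Merle and H.~Zaag, Determination of the blow-up rate for a
critical semilinear wave equation, \emph{Math. Ann.} 331 (2005), 395--416.

\bibitem{MZ05b} F.~Merle and H.~Zaag, On growth rate near the blow-up surface
for semilinear wave equations, \emph{Int. Math. Res. Not.} 2005, no.~19,
1127--1155.

\end{thebibliography}
\end{document}
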